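\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cH}{\check{H}}
\newcommand{\cC}{\check{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\colim}{\varinjlim}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\cech}{\mathrm{\check{C}ech}}
\newcommand{\fl}{\mathrm{fl}}

\begin{document}
\title{\v{C}ech Cocycles and Flat Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Artin, \v{C}ech covers compute the \'etale cohomology of all
abelian sheaves on a quasi-projective scheme. Here the corresponding question for
the flat (fppf) topology is answered by comparing \v{C}ech cocycles with cocycles
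defined on hypercovers. It is shown that the comparison map
\begin{displaymath}
\cH^2(X, F) \to H^2(X, F)
\end{displaymath}
fails to be surjective, for an explicit sheaf $F$, on every noetherian scheme which
has positive dimension or an imperfect residue field. Thus \v{C}ech covers compute
all flat cohomology on a reduced noetherian scheme exactly when it is a finite sum
of spectra of perfect fields. Group schemes behave quite differently. Under Artin's
hypothesis on $X$, every class with coefficients in a flat commutative group scheme
locally of finite type is a \v{C}ech class, and over a Dedekind scheme the
comparison map is bijective in all degrees for every commutative group scheme
locally of finite type. This extends results of Shatz and Rosengarten over fields
to rings of integers and to curves.
\end{abstract}

\section{Introduction}

Verdier's theorem computes the cohomology of an abelian sheaf $F$ on a Grothendieck
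site from hypercovers. The simplest hypercovers are the \v{C}ech resolutions of
single covers. Using only these, one obtains the \v{C}ech groups and a
\emph{comparison map}
\begin{equation} \label{comp}
\cH^n(X, F) \to H^n(X, F),
\end{equation}
which is bijective for $n \leq 1$ and injective for $n = 2$. What happens beyond
this range depends on the topology. For the Zariski topology Grothendieck gave an
example in which (\ref{comp}) is not bijective (\S$3.8$, \cite{Tohoku}). For the
\'etale topology Artin proved in \cite{Artin} that it is always bijective when $X$
is noetherian and has the \emph{AF property}, meaning that each finite set of points
lies in an affine open subset. Schr\"oer later proved bijectivity for the Nisnevich
topology of any quasi-compact separated scheme (\cite{Schroer2}, \cite{Schroer3}).

This leaves the flat topology, which is the one needed for torsors and gerbes under
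non-smooth groups such as $\mu_p$ in characteristic $p$ or over $\mathbb{Z}$. The
closest earlier results concern a field, with representable coefficients: Shatz
proved that (\ref{comp}) is bijective for finite group schemes \cite{Shatz}, and
Rosengarten treats all commutative group schemes locally of finite type (\S$2.9$,
\cite{Rosengarten}). Whether Artin's theorem holds for arbitrary sheaves in the flat
topology does not appear to have been decided. Nor does there appear to be a
comparison theorem in all degrees for finite flat group schemes over $\mathbb{Z}$.
Both questions are settled here.

The setting resembles Misamore's comparison of \'etale homotopy types
\cite{Misamore}. He compares two classes of resolutions through the path components
of their \emph{cocycle categories}, in the sense of Jardine \cite{Jardine1}.
Bijections for all coefficient objects then yield, by Yoneda's lemma, an isomorphism
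of the representing pro-objects. Similarly,
if \v{C}ech resolutions suffice for all coefficients, then the
tautological cocycle of any hypercover must come from one of them. In degree two
this becomes a condition on the path components of certain graphs (Proposition
\ref{criterion}).

It is shown in Theorem \ref{failure} that the condition fails, and hence that
(\ref{comp}) is not surjective for $n = 2$, whenever $X$ is noetherian and has
positive dimension or an imperfect residue field. For $X = \Spec \mathbb{C}[t]$ the
class in question is built from just two covers,
\begin{displaymath}
u^2 = t \quad \text{over } X, \qquad\qquad
w^2 = u_1 - u_0 \quad \text{over } U \times_X U,
\end{displaymath}
where $U$ denotes the first of them. The sheaf may be taken to consist of modules
over any nonzero ring, for instance $\mathbb{Q}$. One obtains a complete answer for
reduced noetherian schemes (Corollary \ref{reduced}), and for all noetherian schemes
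in the syntomic topology (Corollary \ref{syntomic}).

The second half of the paper concerns a commutative group scheme $G$ locally of
finite type. If $G$ is flat and $X$ is noetherian with the AF property, then every
class in $H^n(X, G)$ is a \v{C}ech class (Theorem \ref{surj}). If $X$ is a Dedekind
scheme, then there are isomorphisms
\begin{displaymath}
\cH^n(X, G) \cong H^n(X, G)
\end{displaymath}
for all $n$ and all such $G$ (Theorem \ref{dedekind}). The proof uses two
devices with analogues in \cite{Misamore}. Cocycles are transposed across an adjunction, which is
here Weil restriction, and covers are replaced by diagonals of bisimplicial
hypercovers. The main external inputs are Artin's refinement theorem and a theorem
of To\"en, both stated in \S\ref{groups}.

Two cases are not decided here. One is the comparison for all fppf sheaves on a
non-reduced artinian scheme with perfect residue fields. The other is the
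injectivity of (\ref{comp}), in degrees $n \geq 3$, for non-smooth group schemes
over a base which is not Dedekind.

\section{\v{C}ech resolutions and hypercovers}

Throughout, $X$ is a noetherian scheme and sheaves are taken on the big fppf site of
$X$. Restricting to $X$-schemes locally of finite type changes neither side of
(\ref{comp}). A \emph{cover} is a faithfully flat morphism of finite presentation,
and every covering family of $X$ is refined by a cover. The following consequence of
($17.16.2$ and $18.5.11$, \cite{EGA4}) will be used repeatedly:
\begin{itemize}
\item[(Q)] Every cover of the spectrum of a henselian local ring $A$ is refined by
the spectrum of a local $A$-algebra which is finite and free.
\end{itemize}

Write $U^n$ for the $n$-fold fibre product of $U$ over $X$, and $\cC(U)$ for the
\v{C}ech resolution, which is $U^{n+1}$ in degree $n$. For an abelian presheaf $P$
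taking finite sums to products, $\cH^n(U/X, P)$ is the cohomology of $P(\cC(U))$,
and $\cH^n(X, P)$ is the colimit of these groups over all covers, ordered by
refinement. Write $\sH^j(F)$ for the presheaf $Y \mapsto H^j(Y, F)$. The comparison
map is the edge map of the usual spectral sequence
\begin{equation} \label{ss}
E_2^{i,j} = \cH^i(X, \sH^j(F)) \Longrightarrow H^{i+j}(X, F),
\end{equation}
which is the colimit of the corresponding spectral sequences of the individual
covers. A class in the image of the comparison map will be called a \emph{\v{C}ech
class}.

For a locally fibrant simplicial sheaf $y$, let $H_{\hyp}(X, y)$ be the category of
cocycles
\begin{displaymath}
X \xleftarrow{\ \simeq\ } Z \xrightarrow{[p]} y
\end{displaymath}
in which $Z$ is a hypercover and $[p]$ is a simplicial homotopy class. Its set of
path components is $[X, y]$ by \cite{Jardine2}. Let $H_{\cech}(X, y)$ be the full
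subcategory on the cocycles with $Z = \cC(U)$. For $y = K(F, n)$ the map
\begin{displaymath}
\pi_0 H_{\cech}(X, y) \to \pi_0 H_{\hyp}(X, y)
\end{displaymath}
is then (\ref{comp}).

Fix a nonzero commutative ring $\Lambda$. For an $X$-scheme $Y$, let $\Lambda[Y]$ be
the sheaf associated to the presheaf of free $\Lambda$-modules on $Y$. Suppose given
covers
\begin{displaymath}
U \to X \qquad \text{and} \qquad (d_0, d_1): E \to U^2.
\end{displaymath}
Putting $\partial[e] = [d_1 e] - [d_0 e]$ and $F = \ker \partial$ gives an exact
sequence of sheaves
\begin{equation} \label{ext}
0 \to F \to \Lambda[E] \xrightarrow{\partial} \Lambda[U] \to \Lambda \to 0.
\end{equation}
Let $\alpha(U, E) \in H^2(X, F)$ be the image of $1 \in H^0(X, \Lambda)$ under the
two connecting maps. Up to sign, this is the class of the cocycle which sends a
triangle to its boundary, on the $1$-coskeletal hypercover with vertices $U$ and
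nondegenerate edges $E$. Only the description by (\ref{ext}) will be needed.

\begin{lem} \label{lift}
If $\alpha(U, E)$ is a \v{C}ech class, then there are a cover $V \to X$, an
$X$-morphism $V \to U$ and a section $\xi \in \Lambda[E](V^2)$ such that
$\partial \xi = [p_1] - [p_0]$, where $p_0, p_1: V^2 \to U$ are the two projections.
\end{lem}
\begin{proof}
Let $K$ be the kernel of $\Lambda[U] \to \Lambda$. The image of $1$ in $H^1(X, K)$
is represented, up to sign, by the \v{C}ech cocycle $b = [p_1] - [p_0] \in K(U^2)$.
Embed $F$ in an injective abelian sheaf $I$, put $J = I/F$, and extend the embedding
to $\Lambda[E]$. This gives a map of short exact sequences
\begin{displaymath}
\begin{array}{ccccccccc}
0 & \to & F & \to & \Lambda[E] & \to & K & \to & 0 \\
  &     & \| &    & \downarrow &     & \downarrow{\scriptstyle g} & & \\
0 & \to & F & \to & I & \to & J & \to & 0
\end{array}
\end{displaymath}
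whose righthand square is cartesian. The isomorphism $H^1(X, J) \cong H^2(X, F)$
carries the class of $g(b)$ to $\pm\alpha(U, E)$.

Suppose $\alpha(U, E)$ is represented by a cocycle $z \in F(V^3)$. One may assume
that $V$ refines $U$. Injective sheaves have no higher \v{C}ech cohomology, so
$z = \delta i$ for some $i \in I(V^2)$, where $\delta$ is the \v{C}ech differential.
The image $\bar{\imath} \in J(V^2)$ is a cocycle whose class also corresponds to
$\pm\alpha(U, E)$. Since $\cH^1(V/X, J) \to H^1(X, J)$ is injective, one has
$g(b) = \pm\bar{\imath} + \delta j$ for some $j \in J(V)$. After replacing $V$ by a
cover of $V$, the section $j$ lifts to $I$. Then $g(b)$ lifts to $I(V^2)$, and so
$b$ lifts to $\Lambda[E](V^2)$ by the cartesian square.
\end{proof}

Say that a \emph{test ring} is an artinian local ring $S$ with algebraically closed
residue field, together with a morphism $\Spec S \to X$. Over such rings the
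sheafification in the definition of $\Lambda[Y]$ has no effect:

\begin{lem} \label{free}
For any test ring $S$ and any $X$-scheme $Y$, the module $\Lambda[Y](S)$ is the free
$\Lambda$-module on the set $Y(S)$.
\end{lem}
\begin{proof}
By (Q) the finite free local $S$-algebras $S'$ are cofinal among the covers of $S$,
and both $S'$ and $S'' = S' \otimes_S S'$ are again test rings. It therefore
suffices to show that the equalizer diagram
\begin{displaymath}
Y(S) \to Y(S') \rightrightarrows Y(S'')
\end{displaymath}
remains an equalizer after taking free modules. The parallel maps $j_0$, $j_1$ have
a common retraction, induced by the multiplication $S'' \to S'$. Suppose that
$\sum n_y [y]$ is equalized and that $n_y \neq 0$. As $j_0$ is injective, $j_0 y$
has coefficient $n_y$ in $\sum n_y [j_0 y] = \sum n_y [j_1 y]$. Hence
$j_0 y = j_1 y'$ for some $y'$. Applying the retraction gives $y = y'$, so $y$ comes
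from $Y(S)$.
\end{proof}

For a test ring $S$, let $\Gamma(S)$ be the graph with vertex set $U(S)$, edge set
$E(S)$ and endpoint maps $d_0$, $d_1$.

\begin{prop} \label{criterion}
Suppose that for every cover $V \to X$ and every $X$-morphism $V \to U$ there are a
test ring $S$ and two points of $V(S)$ whose images lie in different path components
of $\Gamma(S)$. Then $\alpha(U, E)$ is not a \v{C}ech class.
\end{prop}
\begin{proof}
Otherwise take $V$ and $\xi$ as in Lemma \ref{lift}. The two points define a
morphism $\Spec S \to V^2$. Pulling back $\xi$ along it and applying Lemma
\ref{free} shows that the difference of the two vertices is the boundary of a
$1$-chain of $\Gamma(S)$ with coefficients in $\Lambda$. This is impossible, since
$H_0(\Gamma(S), \Lambda)$ is free on the path components and $\Lambda \neq 0$.
\end{proof}

\section{Cocycles which are not \v{C}ech}

Let $x$ be a closed point of $X$, with local ring $A$, maximal ideal $\fm$ and
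residue field $\kappa$. Fix a prime $q$ different from the characteristic of
$\kappa$. Given a function $t$ on an affine open neighbourhood $X_0$ of $x$ and an
integer $r \geq 2$, put
\begin{displaymath}
U_0 = \Spec \sO(X_0)[u]/(u^r - t), \qquad U = U_0 \sqcup (X \setminus \{x\}).
\end{displaymath}
The second summand may be omitted when $X_0 = X$. Let $E \to U^2$ be the cover given
by the equation $w^q = u_1 - u_0$ over $U_0 \times_X U_0$, and by the identity over
the other summands of $U^2$. Here $u_0$ and $u_1$ are the two pullbacks of $u$.

If a test ring $S$ lies over $x$, then the vertices of $\Gamma(S)$ are the elements
$z \in S$ with $z^r = t$. There is an edge from $z$ to $z'$ exactly when $z' - z$ is
a $q$-th power in $S$.

\begin{lem} \label{imperfect}
Suppose $\kappa$ has characteristic $p > 0$, the residue $\tau \in \kappa$ of $t$ is
not a $p$-th power, and $r = p$. Then $\alpha(U, E)$ is not a \v{C}ech class.
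\end{lem}
\begin{proof}
Extend $\tau$ to a $p$-basis of $\kappa$. Adjoin to $\kappa$ all $p$-power roots of
the other members of this basis, and let $\kappa_1 \subset \bar{\kappa}$ be the
separable closure of the resulting field. Then $\{\tau\}$ is a $p$-basis of
$\kappa_1$, so $\bar{\kappa}$ is the union of the fields
\begin{displaymath}
L_N = \kappa_1[s]/(s^N - \tau), \qquad N = p, p^2, \ldots.
\end{displaymath}
Any cover $V$ refining $U$ has a point over $x$ with values in some $L_N$. Its image
in $U_0$ is given by $u = s^{N/p}$.

Put $S = \bar{\kappa}[\sigma]/(\sigma^N)$. There are two $\kappa_1$-algebra maps
$L_N \to S$, sending $s$ to $\tau^{1/N}$ and to $\tau^{1/N} + \sigma$. They give two
points of $V(S)$ lying over the vertices $\tau^{1/p}$ and
$\tau^{1/p} + \sigma^{N/p}$. The set of all vertices is
$\tau^{1/p} + \sigma^{N/p} S$. If two vertices have different coefficients of
$\sigma^{N/p}$, then their difference has $\sigma$-adic order exactly $N/p$. This
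order is prime to $q$, so the difference is not a $q$-th power. The coefficient of
$\sigma^{N/p}$ is therefore constant on path components, and Proposition
\ref{criterion} applies.
\end{proof}

When $\kappa$ is perfect one uses ramification in place of inseparability, and the
test ring needs two variables.

\begin{lem} \label{ramified}
Suppose $\kappa$ is perfect, $t \in \fm$ and $r = q$. Let $R$ be an artinian local
ring of length $N + 1 \geq 2$, with principal maximal ideal $(\varpi)$ and
algebraically closed residue field $k$. Suppose given a local homomorphism $A \to R$
such that $\fm R = tR = \varpi^N R$, and an element $u \in R$ with $u^q = t$. Then
there are a test ring $S$ and two $A$-algebra maps $R \to S$ which send $u$ to
different path components of $\Gamma(S)$.
\end{lem}
\begin{proof}
As $u^q$ generates $\varpi^N R \neq 0$, one has $N = qm$ and $uR = \varpi^m R$ with
$1 \leq m < N$.

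If $k$ has characteristic $p > 0$, let $W$ be the ring of Witt vectors of $k$, with
its canonical map to $R$. The image $\bar{A}$ of $A$ in $R$ is artinian with perfect
residue field, and its Teichm\"uller representatives lie in the image of $W$. If $k$
has characteristic zero, choose a coefficient field of $\bar{A}$ and extend it to a
coefficient field $W \cong k$ of $R$. In both cases
\begin{equation} \label{image}
\bar{A} \subset W + \fm R = W + W\varpi^N.
\end{equation}
In the first case $p \in \fm$, so $p = c\varpi^N$ in $R$ for some $c \in W$. Put
$D = W[[s_0]]/(p - cs_0^N)$ in the first case and $D = k[[s_0]]$ in the second. Then
$D$ is a discrete valuation ring with uniformizer $s_0$, and comparing lengths shows
that $s_0 \mapsto \varpi$ induces an isomorphism $D/(s_0^{N+1}) \cong R$. Define
\begin{displaymath}
S = D[[s_1]] \big/ \big( (s_0, s_1)^{N+1} + (s_0^N - s_1^N) \big).
\end{displaymath}
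Since $s_0^N = s_1^N$ in $S$, there are two $W$-algebra maps $R \to S$, sending
$\varpi$ to $s_0$ and to $s_1$. They agree on $\bar{A}$ by (\ref{image}), and this
makes $S$ a test ring over $x$.

The ring $D[[s_1]]$ is regular, with associated graded ring $k[s_0, s_1]$. Hence the
associated graded ring of $S$ agrees with $k[s_0, s_1]$ in degrees less than $N$. In
degree $N$ it has the single relation $s_0^N = s_1^N$, and it vanishes in higher
degrees. The element $t$ has order $N$, and its initial form is a nonzero multiple
of $s_0^N$. Observe also that
\begin{itemize}
\item[($\ast$)] a form $as_0^n + bs_1^n$ with $ab \neq 0$ and $n \geq 1$ is not a
$q$-th power in $k[s_0, s_1]$,
\end{itemize}
because the multiplicity of each linear factor is $1$ or a power of the
characteristic of $k$.

Let $z$ be a vertex, of order $d$ and with initial form $f$. If $qd < N$ then $z^q$
has order $qd$, and if $qd > N$ then $z^q = 0$. Both contradict $z^q = t$, so
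$d = m$. It follows that $f^q$ is a linear combination of $s_0^N$ and $s_1^N$ in
$k[s_0, s_1]$. By ($\ast$), $f$ is a nonzero multiple of $s_0^m$ or of $s_1^m$. Say
that $z$ has \emph{type} $0$ or $1$ accordingly.

Suppose that two vertices of different types have difference $w^q$. This difference
has order $m < N$ and initial form $as_0^m + bs_1^m$ with $ab \neq 0$. That form
must then be the $q$-th power of the initial form of $w$, contrary to ($\ast$). The
type is thus constant on path components, while the two images of $u$ have types $0$
and $1$.
\end{proof}

These two computations give the first main result:

\begin{thm} \label{failure}
Suppose $X$ is a noetherian scheme which has positive dimension or an imperfect
residue field, and $\Lambda$ is a nonzero commutative ring. Then there is an fppf
sheaf $F$ of $\Lambda$-modules on $X$ such that
\begin{displaymath}
\cH^2(X, F) \to H^2(X, F)
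\end{displaymath}
is not surjective.
\end{thm}
\begin{proof}
If some closed point has an imperfect residue field, apply Lemma \ref{imperfect}.
Otherwise $X$ has positive dimension, since all points of a zero-dimensional scheme
are closed. There is then a closed point $x$, with perfect residue field, which has
a generization $x' \neq x$. Choose a discrete valuation ring $O$ and a morphism
$\Spec O \to X$ sending the closed point to $x$ and the generic point to $x'$ (Tag
054F, \cite{Stacks}). After enlarging $O$, one may assume that it is complete with
algebraically closed residue field. The ideal $\fm O$ is nonzero. Choose
$t \in \fm$ generating it, and form $U$ and $E$ with $r = q$.

Let $V$ be a cover refining $U$. By (Q) it has a point in a finite free $O$-algebra.
Dividing by a minimal prime and normalizing gives a point of $V$ in a discrete
valuation ring $O'$ finite over $O$. Let $\varpi$ be a uniformizer of $O'$, let $N$
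be the valuation of $t$ in $O'$, and put $R = O'/(\varpi^{N+1})$. The resulting
point of $V(R)$ maps to an element $u \in R$ with $u^q = t$. Lemma \ref{ramified}
now supplies the test ring and the two points required by Proposition
\ref{criterion}.
\end{proof}

\begin{cor} \label{reduced}
For a reduced noetherian scheme $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] the map (\ref{comp}) is bijective for all $n$ and all abelian fppf
sheaves;
\item[(ii)] it is surjective for $n = 2$ and all abelian fppf sheaves;
\item[(iii)] $X$ is a finite sum of spectra of perfect fields.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{failure} it remains to prove (i) for the spectrum of a perfect field
$k$. The covers $U = \Spec L$ with $L/k$ finite Galois are cofinal, and each $U^n$
is a finite sum of copies of $U$. A class in $H^j(U^n, F)$ with $j > 0$ dies on a
finite separable extension of each copy. It therefore dies on $(\Spec L')^n$ for a
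sufficiently large Galois extension $L'$. Thus all rows $j > 0$ of (\ref{ss})
vanish.
\end{proof}

The proof of Theorem \ref{failure} used the ring $O$ only to produce points of $V$.
Syntomic covers of an artinian ring can be lifted, which removes the reducedness
hypothesis for that topology:

\begin{cor} \label{syntomic}
For the big syntomic site, conditions (i)--(iii) of Corollary \ref{reduced} are
equivalent for every noetherian scheme $X$.
\end{cor}
\begin{proof}
The covers $U \to X$ and $E \to U^2$ are syntomic, and the proof of Lemma \ref{lift}
applies to the syntomic topology. The section $\xi$ which it produces maps to a
section of the fppf sheaf $\Lambda[E]$. Hence Proposition \ref{criterion} holds with
$V$ ranging over syntomic covers, and the proofs of Theorem \ref{failure} and
Corollary \ref{reduced} carry over.

It remains to treat a point $x$ with $A$ artinian, $\kappa$ perfect and
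$\fm \neq 0$. Such a ring $A$ has a quotient of length two, which is isomorphic to
$\kappa[\pi]/(\pi^2)$ or to $W(\kappa)/(p^2)$. So there is a local map
$A \to O/(\pi^2)$ sending some $t \in \fm$ to $\pi$, where $O$ is
$\bar{\kappa}[[\pi]]$, or is $W(\bar{\kappa})$ with $\pi = p$. The pullback of a
syntomic cover $V$ to $O/(\pi^2)$ is locally the reduction of a syntomic $O$-scheme
(Tag 00T0, \cite{Stacks}). As before, it follows that $V$ has a point in
$O'/\pi^2 O'$ for some discrete valuation ring $O'$ finite over $O$. If $N$ is the
valuation of $\pi$ in $O'$, then $2N \geq N + 1$, so $V$ has a point in
$R = O'/(\varpi^{N+1})$. Apply Lemma \ref{ramified}.
\end{proof}

\section{Cocycles for group schemes} \label{groups}

In this section $X$ is noetherian and has the AF property; in particular it is
separated. A \emph{group} will mean a commutative group algebraic space locally of
finite type over $X$. This includes the commutative group schemes locally of finite
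type, and the wider class is needed in order to form Weil restrictions. Two
published results will be used.

\begin{itemize}
\item[(A)] (Artin: Theorem $4.1$, \cite{Artin}; see also the proof of III.$2.17$,
\cite{Milne}.) If $U \to X$ and $E \to U^n$ are \'etale covers, then there is an
\'etale cover $U' \to U$ such that $(U')^n \to U^n$ factors through $E$.
\item[(T)] (To\"en: \S$3$, \cite{Toen}.) If $G$ is a commutative group algebraic
space which is flat and locally of finite presentation over a scheme $Y$, then every
class in $H^j(Y, G)$ with $j \geq 2$ is trivial locally for the \'etale topology of
$Y$.
\end{itemize}
For smooth $G$ the conclusion of (T) also holds for $j = 1$, because $G$-torsors are
then smooth. The smooth case goes back to Grothendieck ($11.7$, \cite{Brauer}).

Theorem \ref{failure} shows that (A) becomes false if both covers are allowed to be
flat. It will be shown that either one of them may be.

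\begin{lem} \label{refine1}
If $U \to X$ is a cover and $E \to U^n$ is an \'etale cover, then there is a cover
$V \to X$ refining $U$ such that $V^n \to U^n$ factors through $E$.
\end{lem}
\begin{proof}
Apply (Q) to the strict local rings of $X$ and spread out. After refining $U$, this
allows one to assume that $U$ is a finite flat cover of an \'etale cover $Y \to X$.
The morphism $U^n \to Y^n$ is finite. Its pullback to a strict localization of $Y^n$
is a finite sum of strictly local schemes, over which $E$ has a section. By
spreading out and quasi-compactness, there is an \'etale cover $E' \to Y^n$ such
that $E' \times_{Y^n} U^n \to U^n$ factors through $E$. By (A) there is an \'etale
cover $Y' \to Y$ such that $(Y')^n \to Y^n$ factors through $E'$. Put
$V = Y' \times_Y U$, so that $V^n = (Y')^n \times_{Y^n} U^n$.
\end{proof}

The next lemma uses the familiar rescaling which degenerates a finite algebra to a
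square-zero extension. Localizations of rings of this kind were studied in
\cite{Schroer1}.

\begin{lem} \label{localize}
Suppose that every finite free algebra of positive rank over a ring $R$ admits an
$R$-algebra map to $R$. Then each local ring $R_\fp$ is strictly henselian, and
every cover of its spectrum has a section.
\end{lem}
\begin{proof}
Let $B$ be a finite free $R_\fp$-algebra of positive rank, with basis
$1, b_1, \ldots, b_r$. Replacing every $b_i$ by $fb_i$, where $f \in R \setminus \fp$,
multiplies each coordinate of $b_i b_j$ by $f$ or $f^2$. One may therefore assume
that these coordinates come from elements of $R$, chosen symmetrically in $i$ and
$j$. They define a commutative unital multiplication on $R^{r+1}$. The finitely many
coordinates of the associators $(b_i b_j) b_l - b_i (b_j b_l)$ vanish in $R_\fp$. A
second rescaling multiplies these coordinates by $f^2$ or $f^3$, so for suitable $f$
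the multiplication becomes associative.

Thus $B$ is the localization of a finite free $R$-algebra, and it admits an algebra
map to $R_\fp$. In particular every monic polynomial over $R_\fp$ splits into linear
factors, so $R_\fp$ is strictly henselian. The last assertion now follows from (Q).
\end{proof}

\begin{lem} \label{refine2}
If $U \to X$ is an \'etale cover and $E \to U^n$ is any cover, then there is a cover
$V \to X$ refining $U$ such that $V^n \to U^n$ factors through $E$.
\end{lem}
\begin{proof}
One may assume that $U = \Spec R_0$ is affine. Let $R_{i+1}$ be the tensor product
over $R_i$ of a set of representatives of the finite free $R_i$-algebras of positive
rank, and put $R = \colim R_i$. Then $R$ is a filtered colimit of finite free
$R_0$-algebras of positive rank. It satisfies the hypothesis of Lemma
\ref{localize}, since each finite free $R$-algebra comes from some $R_i$.

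Regard $U^n$ as an \'etale $U$-scheme by the first projection. The affine scheme
$\Spec R \times_U U^n$ is \'etale over $R$. As the local rings of $R$ are strictly
henselian, the local rings of this scheme are local rings of $R$. By Lemma
\ref{localize}, the pullback of $E$ to it has sections locally for the Zariski
topology. By finite presentation, the same is true over $V_1 \times_U U^n$ for some
finite flat cover $V_1 \to U$.

The morphism $V_1^n \to U^n$ factors through $V_1 \times_U U^n$. Hence there is an
\'etale cover of $V_1^n$ whose map to $U^n$ factors through $E$. Apply Lemma
\ref{refine1} to this \'etale cover.
\end{proof}

\begin{lem} \label{les}
For any flat group $G$ there is a long exact sequence
\begin{displaymath}
\cdots \to \cH^n(X, G) \to H^n(X, G) \xrightarrow{\rho} \cH^{n-1}(X, \sH^1(G))
\to \cH^{n+1}(X, G) \to \cdots.
\end{displaymath}
If $G$ is smooth then $\cH^i(X, \sH^1(G)) = 0$ for all $i$.
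\end{lem}
\begin{proof}
For $j \geq 2$, a class in $H^j(U^n, G)$ dies on an \'etale cover of $U^n$ by (T).
By Lemma \ref{refine1} it dies on $V^n$ for some refinement $V$ of $U$. Thus the
rows $j \geq 2$ of (\ref{ss}) vanish, which gives the sequence. When $G$ is smooth
the same argument applies to $j = 1$.
\end{proof}

\begin{thm} \label{surj}
Suppose $X$ is a noetherian scheme with the AF property, and $G$ is a commutative
group algebraic space which is flat and locally of finite type over $X$. Then
\begin{displaymath}
\cH^n(X, G) \to H^n(X, G)
\end{displaymath}
is surjective for all $n$. If $G$ is smooth, it is bijective for all $n$.
\end{thm}
\begin{proof}
The second statement follows from Lemma \ref{les}. For the first, form the colimit
of the spectral sequences
\begin{displaymath}
\cH^i(U/X, \sH^j(G)) \Longrightarrow H^{i+j}(X, G)
\end{displaymath}
over the \'etale covers $U$ only; here $\sH^j(G)$ and the abutment still refer to
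flat cohomology. The rows $j \geq 2$ of this colimit vanish by (T) and (A). It maps
to (\ref{ss}), inducing the identity on the abutment. It follows that $\rho$ factors
as
\begin{displaymath}
H^n(X, G) \to \colim_{U\ \text{\'etale}} \cH^{n-1}(U/X, \sH^1(G))
\to \cH^{n-1}(X, \sH^1(G)).
\end{displaymath}
An element of the middle term is represented by a class in $H^1(U^n, G)$ with $U$
\'etale over $X$. This class dies on some cover $E \to U^n$, and so by Lemma
\ref{refine2} it dies on $V^n$ for some refinement $V$ of $U$. The second map is
therefore zero. Hence $\rho = 0$, and the result follows from Lemma \ref{les}.
\end{proof}

\section{Applications to Dedekind schemes}

A \emph{Dedekind scheme} will mean a separated regular noetherian scheme of
dimension at most one. Such a scheme has an ample line bundle (Tag 09NZ,
\cite{Stacks}), so it has the AF property. The Weil restriction of a flat group need
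not be flat, but over a Dedekind scheme this can be repaired:

\begin{lem} \label{closure}
Any group $G$ over a Dedekind scheme $X$ has a flat closed subgroup $G^{\fl}$ whose
inclusion induces isomorphisms on $\cH^n(X, -)$ and on $H^n(X, -)$ for all $n$.
\end{lem}
\begin{proof}
Let $G^{\fl}$ be the closed subspace defined by the ideal of $\sO_X$-torsion
sections. It is flat over $X$, and every morphism from a flat $X$-space to $G$
factors through it. It is therefore a subgroup, and it has the same \v{C}ech
complexes as $G$. The quotient sheaf $G/G^{\fl}$ has no nonzero sections over flat
$X$-schemes. The class of flat $X$-schemes is closed under passage to coverings and
to the terms of their \v{C}ech resolutions. By Cartan's criterion (Tag 03F9,
\cite{Stacks}), $G/G^{\fl}$ has no cohomology on these schemes.
\end{proof}

\begin{lem} \label{local}
Suppose $X = \Spec O$, where $O$ is a strictly henselian discrete valuation ring or
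a separably closed field, and $G$ is a flat group over $X$. Then
$\cH^i(X, \sH^1(G)) = 0$ for all $i$.
\end{lem}
\begin{proof}
Let $\bar{O}$ be the integral closure of $O$ in an algebraic closure of its fraction
field. The spectra $Y$ of the finite $O$-subalgebras of $\bar{O}$ form a cofiltered
system of finite flat covers, which is cofinal among all covers by (Q).

Let $N_b(Y)$ be the Weil restriction of $G$ along $Y^{b+1} \to X$. Its sections over
an $X$-scheme $T$ are $G(T \times_X Y^{b+1})$. It is again a group in the sense of
\S\ref{groups} (Tag 05YF, \cite{Stacks}). The complex of sheaves
\begin{displaymath}
0 \to G \to N_0(Y) \to N_1(Y) \to \cdots
\end{displaymath}
is exact, because it is contractible over $Y$. Taking the colimit over $Y$ of the
associated spectral sequences gives
\begin{displaymath}
E_1^{b,j} = \colim_Y H^j(X, N_b(Y)) \Longrightarrow H^{b+j}(X, G).
\end{displaymath}
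By Lemma \ref{closure} and (T), one has $H^j(X, N_b(Y)) = 0$ for $j \geq 2$.

For $j = 1$, the Leray spectral sequence gives injections
\begin{displaymath}
H^1(X, N_b(Y)) \hookrightarrow H^1(Y^{b+1}, G)
\end{displaymath}
natural in $Y$. A class on the left dies on some member $Y' \to Y$ of the system, so
its image on the right dies on $Y' \times_X Y^{b+1}$. The map
$(Y')^{b+1} \to Y^{b+1}$ factors through $Y' \times_X Y^{b+1}$, by using the first
projection as the extra coordinate. The class thus has image zero in
$H^1((Y')^{b+1}, G)$, and hence in $H^1(X, N_b(Y'))$. Therefore $E_1^{b,1} = 0$.

Only the row $j = 0$ is left, and its cohomology is $\cH^\ast(X, G)$. Together with
(T) this shows that
\begin{displaymath}
\cH^n(X, G) \cong H^n(X, G) = 0 \qquad \text{for } n \geq 2.
\end{displaymath}
The sequence of Lemma \ref{les} now gives the assertion for $i \geq 1$. For $i = 0$
it holds because every torsor is trivial on some cover.
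\end{proof}

To globalize, suppose that $X$ is a connected Dedekind scheme with function field
$K$. Let $X^+$ be its normalization in an algebraic closure $\bar{K}$. Then $X^+$ is
the cofiltered limit of the schemes $X'$ defined by the coherent
$\sO_X$-subalgebras of $\sO_{X^+}$. Each $X' \to X$ is finite and torsion free,
hence a finite flat cover.

\begin{lem} \label{cofinal}
For each strict local ring $O$ of $X$, the covers $\Spec O \times_X X'$ are cofinal
among the covers of $\Spec O$. The covers $U \times_X X'$, with $U$ an \'etale
cover, are cofinal among the covers of $X$.
\end{lem}
\begin{proof}
The scheme $T = \Spec O \times_X X^+$ is integral over $O$, so its connected
components are local. It is also a cofiltered limit of \'etale $X^+$-schemes, so its
local rings are normal domains with fraction field $\bar{K}$. Each component is
therefore isomorphic over $O$ to $\Spec \bar{O}$.

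By (Q), a cover of $\Spec O$ has a section over each component of $T$. Such a
section extends to an open and closed neighbourhood of the component. By
quasi-compactness there is a section over $T$, and hence over
$\Spec O \times_X X'$ for some $X'$. This proves the first statement. The second
follows by spreading such sections out to \'etale neighbourhoods, finitely many of
which cover $X$.
\end{proof}

The second main result can now be assembled:

\begin{thm} \label{dedekind}
Suppose $X$ is a Dedekind scheme and $G$ is a commutative group algebraic space
locally of finite type over $X$. Then
\begin{displaymath}
\cH^n(X, G) \to H^n(X, G)
\end{displaymath}
is an isomorphism for all $n \geq 0$.
\end{thm}
\begin{proof}
One may assume that $X$ is connected and, by Lemma \ref{closure}, that $G$ is flat.
Put $P = \sH^1(G)$. By Lemma \ref{les} it suffices to show that
$\cH^\ast(X, P) = 0$.

For an \'etale cover $U \to X$, the schemes
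\begin{displaymath}
U^{a+1} \times_X (X')^{b+1}, \qquad a, b \geq 0,
\end{displaymath}
form a bisimplicial hypercover of $\cC(U)$ whose diagonal is $\cC(U \times_X X')$.
Apply $P$, use the Eilenberg--Zilber theorem, and pass to the colimit over $X'$.
This gives a first quadrant spectral sequence
\begin{equation} \label{bisimp}
\cH^a(U/X, h^b) \Longrightarrow \colim_{X'} \cH^{a+b}(U \times_X X'/X, P),
\end{equation}
natural in $U$, where $h^b$ is the presheaf on \'etale $X$-schemes of finite type
defined by
\begin{displaymath}
h^b(Y) = \colim_{X'} \cH^b(Y \times_X X'/Y, P).
\end{displaymath}
Since $G$ is locally of finite presentation, $P$ takes cofiltered limits of affine
schemes to colimits. By Lemma \ref{cofinal}, the stalk of $h^b$ at a geometric point
with strict local ring $O$ is therefore $\cH^b(\Spec O, P)$. This group is zero by
Lemma \ref{local}.

Every element of $h^b(U^{a+1})$ thus dies on an \'etale cover of $U^{a+1}$. By (A)
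it dies after refining $U$ by an \'etale cover. The filtration on the abutment of
(\ref{bisimp}) is finite in each degree, so each class in the abutment dies after
finitely many such refinements. By Lemma \ref{cofinal}, the colimit of these
abutments over $U$ is $\cH^\ast(X, P)$, which therefore vanishes.
\end{proof}

Theorems \ref{failure} and \ref{dedekind} both apply to the spectrum of the ring of
integers of a number field, and to a smooth curve over a field. On these schemes
\v{C}ech covers compute the flat cohomology of all finite flat commutative group
schemes and of all N\'eron models of abelian varieties, but they do not compute the
flat cohomology of all abelian sheaves.

\end{document}
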